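\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\title[The orientation of closed two-component links]
{The orientation of closed two-component links is invisible through five loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the rational Kontsevich integral of a closed two-component
link does not change, through five loops, when both components are reversed.
For long links the reversal is already visible at one loop. The proof rests
on a reduction, valid in all loop orders, to Jacobi diagrams whose legs
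commute.
\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants built from simple Lie algebras do not notice the reversal
of all components of a link. Whether rational Vassiliev invariants notice it
is an old question. This paper is about closed links with two numbered
oriented components. We write $L'$ for the link $L$ with both components
reversed, and we work over $\Q$.

Let $\B(2)$ be the space of Jacobi diagrams with legs colored $x$ and $y$,
modulo the AS and IHX relations, and let $\A(S^1_2)$ be the space of chord
diagrams on two circles. Attaching the legs to the circles and averaging over
all orders gives a surjection $\pi:\B(2)\to\A(S^1_2)$. A diagram is
\emph{odd} or \emph{even} according to its number of legs. A connected
diagram has $g$ \emph{loops} if its first Betti number is $g$; with $k$ legs,
its degree is $g+k-1$. The Kontsevich integral is denoted by $Z$.

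\begin{definition}
Let $I_g\subset\B(2)$ be spanned by the diagrams that have a connected
component with more than $g$ loops. A Vassiliev invariant has \emph{loop
order at most $g$} if it equals $w\circ Z$ for a linear function $w$
vanishing on $\pi(I_g)$.
\end{definition}

The numbers of legs and of components are not restricted, so the order of
such an invariant can be arbitrarily large.

Lin \cite{Lin} detected the reversal of closed links with six components.
Duzhin and Karev \cite{DK} did so for long links with two components, using a
one-loop diagram of degree 7, and asked whether it can be done for closed
two-component links (their Problem 2). For knots, the reversal is known to be
invisible through three loops by Moskovich and Ohtsuki \cite{MO} and through
four loops by Kuperberg \cite{Ku}. We prove the following.

\begin{theorem}
For every closed two-component link $L$, each homogeneous part of
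$Z(L)-Z(L')$ lies in $\pi(I_5)$. No rational Vassiliev invariant of loop
order at most $5$, and none of order at most $7$, distinguishes $L$ from $L'$.
\end{theorem}

This falls short of solving the problem of Duzhin and Karev, which remains
open from six loops on. The two reductions used here, however, hold in all
loop orders. Proposition \ref{red} shows that an invariant detecting the
reversal would produce a non-zero odd diagram with two \emph{commuting}
colors of legs. Proposition \ref{knots} shows that such an invariant of knots
would produce a diagram of the same kind with fewer loops. As a by-product,
the reversal of knots is invisible through six loops. No computer
calculation is used.

The description of legs by polynomials comes from \cite{MO}. Commuting
colors, anchors and the treatment of bridges follow \cite{Ku}. The idea of
working modulo diagrams with shorter cycles goes back to Dasbach \cite{Das}.
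Proposition \ref{red} is a diagrammatic form of the familiar way in which
linking numbers make higher Milnor invariants indeterminate (compare
\cite{Lin}).

\section{Reduction to commuting legs}

A \emph{fork} is a trivalent vertex adjacent to two legs. If the two legs
have the same color, the diagram vanishes by AS. Let $\HH$ be the span of the
connected diagrams in $\B(2)$, modulo those having a fork with one $x$-leg
and one $y$-leg. Thus neighboring legs on an edge commute in $\HH$.

\begin{proposition}\label{red}
Let $D$ be an odd diagram. Then $\pi(D)$ is a linear combination of the
images of odd diagrams of the same degree, each of which has an odd connected
component that is non-zero in $\HH$.
\end{proposition}

\begin{proof}
We use the \emph{link relations} \cite{BGRT}. Let $A$ be a diagram with one
extra leg $\xi$, and let $\Delta A$ be the sum of all ways of attaching $\xi$
to an $x$-leg of $A$. Then $\pi(\Delta A)=0$, as one sees by moving $\xi$
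once around the first circle and applying STU.

Let $s$ be the strut with ends $x$ and $y$, and write $D=s^jF$, where $F$ has
no component equal to $s$. Since $j$ is bounded by the degree, we can use
descending induction on $j$. The diagram $F$ has an odd component. If this
component is non-zero in $\HH$, we are done. Otherwise $F$ is a linear
combination of diagrams $A^{xy}$, where $A^{xy}$ is obtained from a diagram
$A$ without components $s$ by turning its extra leg $\xi$ into an $xy$-fork.
Attaching $\xi$ to the $x$-leg of $s$ creates just such a fork, so
$$
\Delta(s^{j+1}A)=\pm(j+1)\,s^jA^{xy}+s^{j+1}\Delta A .
$$
Hence $\pi(s^jA^{xy})$ is a multiple of $\pi(s^{j+1}\Delta A)$. The diagrams
in the last expression have the same degree and number of legs as $D$, and
more components equal to $s$.
\end{proof}

The next three sections are devoted to the following statement.

\begin{proposition}\label{five}
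Every odd diagram with at most five loops is zero in $\HH$.
\end{proposition}

Let us deduce the Theorem. We use the framed Kontsevich integral, giving an
unframed link the zero framing. Every Vassiliev invariant of order at most
$n$ is a linear function of the part of $Z$ of degree at most $n$. Reversing
both components multiplies a diagram with $k$ legs by $(-1)^k$ (see
\cite{LM,DK}). So $Z(L)-Z(L')$ is twice the odd part of $Z(L)$. By
Propositions \ref{red} and \ref{five}, it is a combination of diagrams having
an odd component which is non-zero and has at least six loops. This proves
the first assertion. A connected diagram with only one leg vanishes
\cite[Proposition 4.3]{Vog}, so that component has at least three legs and
degree at least 8. This proves the statement about order 7.

\section{Reduction to polynomials}

We need diagrams with any number $r$ of commuting colors. We also need
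diagrams with two \emph{anchors}. These are numbered univalent vertices which
do not count as legs and are not required to commute with anything.

Erasing the legs of a connected diagram leaves its \emph{skeleton} $G$, which
may have loops and multiple edges. A leg on an oriented edge $e$ corresponds
to the cochain $p_e$ dual to $e$. Moving a leg across a vertex by IHX says
that coboundaries vanish. The legs therefore form an element of the symmetric
algebra of $H^1(G)\otimes\Q^r$, where cohomology is taken relative to the
anchors \cite[Lemma 3.1]{Ku}.

Dually, a homogeneous linear function $w$ on diagrams (a \emph{weight
system}) is a family of polynomials $w_G$ on $H^1(G;\Q^r)$. The value
$w_G(z)$ is obtained by putting the exponential of the leg $z(e)$ on each
edge $e$. These polynomials are invariant under isomorphisms and satisfy AS
and IHX. In IHX, the three cohomology groups are identified by contracting
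the middle edge. We call $G$ \emph{null} if $w_G=0$. For an oriented cycle
$C$, we also write $C$ for the vector $z(C)\in\Q^r$.

We make three elementary observations.

\smallskip\noindent\textbf{Bridges.}
If a bridge $e$ cuts off a piece without anchors, then $p_e=0$. Such a piece
commutes with legs, since the commutator is a leg on the bridge. So it
behaves as a leg of a new commuting color \cite[Lemma 3.2]{Ku}. In
particular, a diagram vanishes if one such piece is attached to the bridge of
another.

\smallskip\noindent\textbf{Reflections.}
Call a skeleton \emph{symmetric} if it has a plane picture with a reflection
that acts by $-1$ on $H^1$ and exchanges the anchors, if any. The number of
trivalent vertices of a skeleton is even. So an odd diagram on a symmetric
skeleton without anchors vanishes. The circle, the theta graph and the
dumbbell are symmetric. A symmetric skeleton stays symmetric if a
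\emph{bubble} (a double edge) or a \emph{tadpole} (a loop on a stem) is
inserted at a point where an edge crosses the axis.

\smallskip\noindent\textbf{Periodicity.}
Let $r=2$, and let $p\in H^1(G)$ vanish on two independent cycles $C_1,C_2$.
Suppose that $w_G$ is invariant under $z\mapsto z+C_ip$ for $i=1,2$. For
generic $z$ the vectors $C_1,C_2$ form a basis of $\Q^2$, and a polynomial
which is periodic with respect to a lattice is constant. Hence $w_G$ is
invariant under $z\mapsto z+vp$ for all $v\in\Q^2$. We then say that $w_G$ is
\emph{independent of $p$}.

\smallskip
Now let $C$ be a cycle of length $l$ in $G$. Orient all its vertices in the
same way with respect to the direction of $C$. A \emph{rearrangement} of $C$
changes the order in which the $l$ outer half-edges are attached. By IHX,
interchanging two neighbors changes $w_G$ by the value of $w$ on a skeleton
in which $C$ has length $l-1$. We call this skeleton a \emph{shortening}.
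Represent $z$ by a cocycle that vanishes on all edges of $C$ except one, the
\emph{seam}. Its values outside $C$ define a class $\bar z\in H^1(G/C;\Q^r)$.

\begin{lemma}\label{wheel}
Suppose that all shortenings of all rearrangements of $C$ are null. Then
$w_G(z)=f(C,\bar z)$ for a polynomial $f$ which does not depend on the
rearrangement or the seam. Moreover:
\begin{enumerate}
\item[(a)] $w_G(z+Cp_e)=w_G(z)$ for every edge $e$ leaving $C$;
\item[(b)] $f(-C,\bar z)=(-1)^lf(C,\bar z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The seam puts the outer half-edges in a linear order, and each linear order
gives a polynomial in $C$ and $\bar z$. By IHX and the hypothesis, these
polynomials are unchanged by transpositions of neighbors, so they all
coincide. Moving the seam across the vertex at which $e$ is attached changes
the cocycle by a coboundary and adds $\pm Cp_e$ to $\bar z$. This gives (a).
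Reading the cycle backwards reverses the order, replaces $C$ by $-C$, and
reverses the orientations of $l$ vertices. This gives (b).
\end{proof}

If two disjoint cycles satisfy the hypothesis for all rearrangements of both,
the lemma can be applied to them simultaneously.

\section{Diagrams with two anchors}

Let $\E_h$ be the space of connected diagrams with two anchors, $h$ loops and
commuting legs colored $x,y$. Joining anchors makes $\E=\bigoplus\E_h$ an
algebra. Exchanging the anchors is an anti-automorphism $\Xi\mapsto\Xi^*$.
Joining the two anchors of one diagram gives $\tr:\E_h\to\HH$, and
$\tr\Xi^*=\tr\Xi$.

Let $X,Y\in\E_0$ be the line with one leg. The edges at the two anchors
define the same cohomology class up to sign, so $X$ and $Y$ are central. Also
$X^*=-X$ and $Y^*=-Y$. An odd diagram on a symmetric skeleton satisfies
$\Xi^*=-\Xi$.

\begin{lemma}\label{two}
Let $\Xi\in\E_h$ with $h\le2$.
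\begin{enumerate}
\item[(a)] If $\Xi$ is odd, then $\Xi\in X\E+Y\E$.
\item[(b)] If $\Xi$ is odd, then $\Xi^*=-\Xi$.
\item[(c)] If $\Xi$ is even, then $X(\Xi-\Xi^*)=Y(\Xi-\Xi^*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $h=0$ is clear, and (c) is (b) applied to $X\Xi$ and $Y\Xi$.

(a) Modulo $X\E+Y\E$, the anchors commute with the legs. We may then regard
the first anchor as a leg on a skeleton having only the second anchor. The
edge at this single anchor has zero cohomology class, so the two anchors
commute with each other as well. The quotient is therefore spanned by
diagrams with four commuting colors on a circle, a theta graph or a dumbbell.
These vanish if the total number of legs is odd.

(b) For $h=1$ the skeleton is a line with a bubble or a tadpole, and both are
symmetric.

Next consider products of one-loop diagrams. For $u\in\Q^2$, let $\Pi_u$ be
the bubble whose two edges, directed from the first anchor to the second,
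carry $\exp(u/2)$ and $\exp(-u/2)$. This is an even power series in $u$, and
$\Pi_u^*=\Pi_u$. Put $U=u_1X+u_2Y$. The IHX relation at an edge of the bubble
reads
\begin{equation}\label{tad}
(e^{U/2}-e^{-U/2})\,\Pi_u=\pm N_u ,
\end{equation}
where $N_u$ is the line with a tadpole carrying $\exp u$. So the coefficients
of $\Pi_u$ generate $\E_1$ over $\Q[X,Y]$. The element $N_u$ is central,
because a tadpole behaves as a leg. The bracket in \eqref{tad} is $U$ times
an invertible series. Hence
$$
U\,[\Pi_u,\Pi_v]=0,\qquad V\,[\Pi_u,\Pi_v]=0\qquad(V=v_1X+v_2Y).
$$
Solving for $X$ and $Y$ and cancelling the polynomial $u_1v_2-u_2v_1$, we see
that both $X$ and $Y$ annihilate $[\Pi_u,\Pi_v]$. An odd element of
$\E_1\E_1$ is a combination of coefficients of $P\,\Pi_u\Pi_v$ with
$P\in\Q[X,Y]$ odd, and
$$
(P\,\Pi_u\Pi_v)^*=-P\,\Pi_v\Pi_u=-P\,\Pi_u\Pi_v .
$$

The two-loop skeletons are obtained by cutting an edge which is not a bridge
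in one of the five trivalent graphs with three loops. Apart from products,
they are:
\begin{itemize}
\item a bubble with a bubble or a tadpole inserted in one edge (symmetric);
\item a line joined by a bridge to a theta graph or to a loop of a dumbbell
(symmetric);
\item a line joined by a bridge to the bar of a dumbbell (zero);
\item the \emph{diamond}, that is, $K_4$ with one edge cut.
\end{itemize}
Let $w$ be a linear function on the odd part of $\E_2$ with
$w(\Xi^*)=w(\Xi)$. We must show that $w=0$, and we know that every skeleton
except the diamond is null. So Lemma \ref{wheel} applies to each of the two
triangles $T_1,T_2$ of the diamond. By periodicity, $w$ is independent of the
class of the anchor edges, and so it is a polynomial in $T_1,T_2$. Applying
Lemma \ref{wheel}(a) to an edge of one triangle that leaves the other, we
find that $w$ is invariant under
\begin{equation}\label{sl}
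(T_1,T_2)\mapsto(T_1,T_2+T_1),\qquad (T_1,T_2)\mapsto(T_1+T_2,T_2).
\end{equation}
These maps generate $SL_2(\Z)$, which contains $-1$. Thus $w$ is even as well
as odd.
\end{proof}

We say that a skeleton without anchors \emph{splits} if it is obtained by
joining two skeletons with two anchors and at most two loops each.

\begin{lemma}\label{split}
An odd diagram whose skeleton splits is zero in $\HH$.
\end{lemma}

\begin{proof}
Write the diagram as $\tr(\Xi_1\Xi_2)$ with $\Xi_1$ even and $\Xi_2$ odd. By
Lemma \ref{two}(b), it equals $\tr(\Xi_1^*\Xi_2^*)=-\tr(\Xi_1^*\Xi_2)$, and
hence $\frac12\tr((\Xi_1-\Xi_1^*)\Xi_2)$. This is zero by (a) and (c).
\end{proof}

\section{Proof of Proposition \ref{five}}

Let $w$ be an odd weight system on the $g$-loop part of $\HH$. We show that
every skeleton is null.

\subsection*{At most four loops}
A tree other than a strut has a fork, and the circle is symmetric. For
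$g=2,3$ every skeleton splits: cut an edge which is not a bridge, and take
the second factor in $\E_0$.

Now let $g=4$ or $5$. A cut consisting of two edges, neither of them a
bridge, presents $G$ as the join of two skeletons with $g-1$ loops in total.
If $G$ has a bridge, regard the side with fewer loops, say $h$, as attached
to an edge of the other side. Either that edge is a bridge of the other side
and $G$ is null, or $G$ is the join of skeletons with $h$ and $g-1-h$ loops.

For $g=4$ it follows that only the 3-edge-connected skeletons remain. These
are the prism and $K_{3,3}$. Lemma \ref{wheel} applies to both triangles
$T_1,T_2$ of the prism. Each of the three \emph{rungs} leaves both of them,
so $w$ is independent of the classes of the rungs. Thus it is a polynomial in
$T_1,T_2$ which is odd in each. It is then even, and so zero. Finally, IHX at
any edge expresses $K_{3,3}$ through two prisms.

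\subsection*{Five loops}
Let $g=5$, and call a bubble or a tadpole an \emph{insertion}. By the above,
a skeleton is null if it has a bridge or a two-edge cut with at least two
loops on each side. In any other skeleton the insertions are disjoint and not
adjacent. Erasing them leaves a 3-edge-connected graph, since a small cut in
that graph would be a cut of $G$ with at least two loops on each side. The
theta graph with an insertion in each edge is symmetric. So a skeleton which
is not null is one of the following:
\begin{itemize}
\item $K_4$ with insertions in two different edges;
\item the prism or $K_{3,3}$ with one insertion;
\item a 3-edge-connected graph with eight vertices.
\end{itemize}

\smallskip\noindent\emph{Step 1. Skeletons with a tadpole.}
Regard the tadpole as a leg of a third color on a four-loop skeleton $G'$.
The polynomial $w$ is odd in the variable $u$ of the loop of the tadpole.
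Taking the coefficient of a monomial in $u$, we get a weight system $W$ with
three colors. It is linear in the third color and has odd total degree. By
the list above, $W_{G'}=0$ unless $G'$ is $K_4$ with an insertion, the prism,
or $K_{3,3}$.

Let $G'$ be $K_4$ with a bubble $b$, that is, a diamond joined to a bubble.
Let $p$ be the class of the joining edges. The shortenings of the triangles
$T_1,T_2$ of the diamond have two double edges, so they are null. Hence
$W_{G'}$ is invariant under adding $T_1p$ and $T_2p$. It is also invariant
under adding multiples of $(0,0,1)\,p$, because a tadpole on a joining edge
gives a skeleton that splits. For generic $z$ these three vectors span
$\Q^3$, so $W_{G'}$ is a polynomial in $T_1,T_2,b$ alone. It is invariant
under \eqref{sl}, and under $b\mapsto-b$ (exchange the edges of the bubble).
So it is even, and therefore zero. By \eqref{tad}, $K_4$ with a tadpole is
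null too.

Let $G'$ be the prism. Lemma \ref{wheel} now gives
$W_{G'}=f(T_1,T_2,\bar z)$, where $\bar z\in H^1(\theta;\Q^3)$ and $\theta$
is the theta graph formed by the rungs. By part (a), for generic $T_1,T_2$
the function $f$ depends on $\bar z$ only through
$d=\det(T_1,T_2,\bar z)\in H^1(\theta;\Q)$. It has degree at most one in $d$,
since $W$ is linear in the third color. It is invariant under permutations of
the rungs, as these are rearrangements of both triangles. But no non-zero
linear form on $H^1(\theta;\Q)$ is invariant under these permutations. So $f$
depends on $T_1,T_2$ only and is odd in each, whence $f=0$. Again, $K_{3,3}$
reduces to prisms.

From now on Lemma \ref{wheel} applies to every bubble, since its shortenings
have a tadpole. In particular, $w$ is even in the variable of each bubble.

\smallskip\noindent\emph{Step 2. $K_4$ with two bubbles $b_1,b_2$.}
Suppose first that the bubbles lie on adjacent edges, with classes $p_1,p_2$.
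Let $T$ be the triangle that avoids their common vertex. Its shortenings have
three double edges and are null. Thus $w$ is invariant under adding $Tp_i$
and $b_ip_i$, so it is independent of $p_1$ and $p_2$. We obtain
$w=f(T,b_1,b_2)$, with $f$ odd in $T$.

Suppose now that the bubbles lie on opposite edges, and let $Q$ be the cycle
formed by the other four edges. The IHX relation at an edge of $Q$ involves
this skeleton, a skeleton that splits, and the previous skeleton with $Q$ as
its triangle. So here $w=\pm f(Q,b_1,b_2)$. A reflection of $Q$ in a diagonal
extends to an automorphism. It reverses $Q$, the orientations of the four
vertices of $Q$, and those of the two vertices of one bubble. Hence $f$ is
even in its first argument as well, and $f=0$.

All skeletons with two double edges are now null.

\smallskip\noindent\emph{Step 3. One bubble $b$.}
If the bubble lies on a rung of the prism, then, as for $g=4$, the polynomial
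$w$ depends only on $T_1,T_2,b$. It is odd in $T_1$ and in $T_2$ and even in
$b$, so it vanishes.

Two skeletons remain: $K$, which is $K_{3,3}$ with a bubble, and $P$, which
is the prism with a bubble on an edge of a triangle. In each, let $\alpha$
and $\beta$ be the ends of the edge carrying the bubble, and let $p$ be the
class of that edge. Let $Q$ be the cycle of length four in $K$ that avoids
$\alpha$ and $\beta$. The IHX relation at any edge of $Q$ involves $K$, a
prism with the bubble on a rung, and $P$, in which $Q$ has become the
triangle without the bubble. Thus $w_K=\pm w_P$.

Lemma \ref{wheel} applies to that triangle. So $w_K$ is invariant under
adding $Qp_e$ for the two edges $e$ that leave $Q$ away from the chosen edge.
Varying the chosen edge, we get this for all four edges leaving $Q$. Since
$p$ is, up to signs, the sum of two of these classes, $w_K$ is invariant
under adding $Qp$. It is also invariant under adding $bp$. Hence $w_K$ and
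$w_P$ are independent of $p$.

Let $\gamma$ be the third vertex of the triangle of $P$ that carries the
bubble. Choose a cocycle vanishing on the path $\alpha\gamma\beta$, with
values $z_0\pm b/2$ on the two edges of the bubble and zero on the two edges
next to it. Interchanging two neighboring rungs along the path does not
change $w_P$, since the third term of IHX splits. So the order of the three
rungs can be reversed without changing $w_P$. On the other hand, reflecting
the triangle together with its bubble also reverses this order. It reverses
the orientations of five vertices and replaces $(z_0,b)$ by $(-z_0,-b)$.
Therefore, with the other values fixed,
$$
w_P(z_0,b)=-w_P(-z_0,-b).
$$
But $w_P$ does not depend on $z_0$ and is even in $b$. So $w_P=0$ and
$w_K=0$.

\smallskip\noindent\emph{Step 4. The 3-edge-connected skeletons.}
Lemma \ref{wheel} now applies to every triangle. A 3-edge-connected skeleton
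with a triangle is the prism or $K_{3,3}$ with one vertex replaced by a
triangle. The second reduces to the first by IHX at an edge away from that
vertex.

The first consists of two triangles $T_1,T_2$, an edge $e$ joining them, and
two adjacent vertices $\alpha,\beta$, each joined to both triangles. By
periodicity, $w=f(T_1,T_2,\bar z)$ is independent of $p_e$. So we may regard
$\bar z$ as a class on the graph obtained by contracting the triangles and
deleting $e$. Exchanging $\alpha$ and $\beta$ acts by $-1$ on the cohomology
of this graph. It rearranges both triangles, and it preserves the
orientations at $\alpha$ and $\beta$ if we choose them to correspond. Thus
$f$ is even in $\bar z$ and odd in each of $T_1,T_2$, so $f=0$.

The triangle-free skeletons with eight vertices are the cube and the M\"obius
ladder. Each consists of two cycles $Q_1,Q_2$ of length four joined by four
edges. Their shortenings contain a triangle, so Lemma \ref{wheel} applies to
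both cycles. By periodicity $w$ depends only on $Q_1,Q_2$, and it is even in
each. Hence $w=0$. This completes the proof of Proposition \ref{five} and of
the Theorem. \qed

\section{Knots}

Let $\B(1)$ be the space of Jacobi diagrams with one color $x$. Rational
Vassiliev invariants detect the orientation of some knot if and only if
$\B(1)$ contains a non-zero odd diagram \cite{BN}.

\begin{proposition}\label{knots}
If $\B(1)$ contains a non-zero connected odd diagram with $g$ loops, then
$\HH$ contains a non-zero odd diagram with fewer than $g$ loops. In
particular, all connected odd diagrams in $\B(1)$ with at most six loops
vanish.
\end{proposition}

\begin{proof}
Necessarily $g\ge2$. Let $w\ne0$ be a weight system with one color, $g$ loops
and an odd number $k$ of legs. Let $l$ be the least length of a cycle in a
skeleton that is not null. Lemma \ref{wheel} applies to every cycle $C$ of
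length $l$. As there is only one color, part (a) says that $w$ is independent
of $p_e$ for each edge $e$ leaving $C$.

Let $R\in\B(2)$ be a diagram with $l$ legs of color $y$, at least one in each
component. Attach these legs to a circle that carries $m$ legs of color $x$
on its seam, and let $\phi_m(R)$ be the value of $w$ on the result. By Lemma
\ref{wheel}, this does not depend on the order of attachment, and it vanishes
unless $m\equiv l\pmod2$. It also vanishes if $R$ has an $xy$-fork, because
such a fork becomes a leg on an edge leaving the circle.

By the choice of $l$, we have $\phi_m(R)\ne0$ for some $m$ and $R$. This $R$
has $k-m+l$ legs, an odd number, so it has an odd component. That component
is non-zero in $\HH$. It has fewer than $g$ loops, since it is disjoint from
the circle. The last assertion follows from Proposition \ref{five}.
\end{proof}

\section{Related open problems}

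\textbf{Problem 1.} Does $\HH$ contain a non-zero odd diagram with six or
more loops?
\smallskip

\textsl{Remark.} If it does not, then by Propositions \ref{red} and
\ref{knots} rational Vassiliev invariants detect the orientation neither of
knots nor of closed two-component links. A proof would have to use the number
of colors. With three commuting colors, put $w_{K_4}(z)=\det z$ and let all
other three-loop skeletons be null. The automorphisms of $K_4$ preserve this
polynomial, and so do the rearrangements of a triangle. So it is a non-zero
weight system with three legs.
\medskip

\textbf{Problem 2.} Does every non-zero odd element of $\HH$ give rise to a
non-zero odd element of $\A(S^1_2)$?
\smallskip

\textsl{Remark.} The proof of Proposition \ref{red} uses only the terms of
the link relations with the fewest struts. For the converse, one would have
to show that $\Delta A$ yields no new odd relations when $A^{xy}=0$.

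\end{document}
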